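# The local equivariant cohomology of metrics, connections and matter fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** To answer a question of Singer, Ferreiro Pérez introduced the local equivariant cohomology of a space of fields, and he proved that certain characteristic classes are nonzero in it. We compute this cohomology in every positive degree, for metrics and connections coupled to a nonlinear matter field. From degree two on, it is the equivariant cohomology of the target, shifted by the dimension of spacetime. We also compute the local invariant cohomology, which turns his injectivity theorem into an isomorphism. For compact gauge group and linear matter we compute the local BRST cohomology in every positive ghost number, on any closed oriented manifold and any bundle. This determines exactly when local equivariant cohomology accounts for all consistent anomalies.

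## 1. Introduction

### 1.1 Setting

Let $M$ be a closed connected oriented manifold of dimension $n\ge1$, let $G$ be a connected Lie group, and let $P\to M$ be a principal $G$-bundle. Put
$$K=SO(n)\times G\subset L=GL^+(n)\times G,$$
with Lie algebras $\mathfrak k\subset\mathfrak l$. Let $Q_L=\mathrm{Fr}^+M\times_MP$. A metric $g$ defines a $K$-subbundle $Q_g\subset Q_L$.

Let $F$ be a connected $K$-manifold that admits an invariant affine connection. Such a connection always exists if $G$ is compact or $F$ is a linear representation. A *field* is a triple $s=(g,A,\phi)$ consisting of a Riemannian metric, a connection on $P$, and an equivariant map $\phi:Q_g\to F$. Fields are the sections of
$$E=C(P)\times_M(Q_L\times_KF),$$
where $C(P)$ is the bundle of connections. We assume that the space $\Gamma$ of fields is nonempty. The case $F=\mathrm{pt}$ is the space $\mathfrak{Met}M\times\mathcal A_P$ of [F1].

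The identity component $\mathcal G$ of $\mathrm{Aut}P$ acts on $\Gamma$. Its Lie algebra $\mathfrak G$ is the space of sections of $V=TP/G$. We write $\iota_X$ for contraction with the vector field induced by $X\in\mathfrak G$.

Let $J=J^\infty E$. All forms on jet spaces have finite order, and all cohomology is real. Integration over $M$ defines $\Im:\Omega^{n+k}(J)\to\Omega^k(\Gamma)$, which commutes with $d$ and $\iota_X$. It is zero in degrees below $n$, and its image is the space $\Omega_{\rm loc}(\Gamma)$ of local forms. A polynomial or multilinear map from $\mathfrak G$ to $\Omega_{\rm loc}(\Gamma)$ is *local* if it is $\Im$ of a multidifferential operator with values in $\Omega(J)$. Following [F1], we consider three cohomologies:

* $H_{\rm loc}(\Gamma)^{\mathcal G}$ is the cohomology of the invariant local forms.
* $H_{\mathcal G,\rm loc}(\Gamma)$ is the cohomology of the equivariant local polynomial maps $\mathfrak G\to\Omega_{\rm loc}(\Gamma)$. The differential is $d_c=d-\iota_X$, and $X$ has degree two.
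* $H_{\rm BRST}=H_{\rm loc}(\mathfrak G,\Omega^0_{\rm loc}(\Gamma))$ is the cohomology of the local Chevalley–Eilenberg cochains.

A *$K$-dga* is a graded commutative differential algebra with a $K$-action and contractions $\iota_\xi$, $\xi\in\mathfrak k$, satisfying Cartan's relations [GS]. We write $(\ )_K$ for its basic subcomplex. We write $W$ for the Weil algebra, and $W_{(m)}$ for its quotient by the ideal generated by products of $m+1$ curvatures. Put
$$\Omega_K(F)=(W(\mathfrak k)\otimes\Omega(F))_K,\qquad H_K(F)=H(\Omega_K(F)),\qquad I=H_K(\mathrm{pt}).$$
Thus $I^{2j}$ consists of the invariant polynomials of degree $j$ on $\mathfrak k$, and $I^{\rm odd}=0$. For compact $G$, $H_K(F)$ is Borel equivariant cohomology.

Let $\hat J\to J$ be the principal $K$-bundle of pairs $(j_x^\infty s,q)$ with $q\in(Q_g)_x$. It carries the $\mathcal G$-invariant map $\mathrm{ev}=\phi(q)$ to $F$. It also carries a $\mathcal G$-invariant $\mathfrak l$-valued form $\omega^{\mathfrak l}$: project a tangent vector to $T_qQ_L$ and apply the Levi-Civita connection of $g$ together with $A$. The $\mathfrak k$-component $\omega^{\mathfrak k}$ is a connection. In [F1] these two forms are $\boldsymbol\omega_{\rm hor}\times\mathbb A$ and $\boldsymbol\omega\times\mathbb A$.

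Let $\mathcal C(J)$ be the complex of equivariant polynomial differential operators $\mathfrak G\to\Omega(J)$, with differential $d_c$. Define $\mathcal C(\hat J)$ likewise, so that $\mathcal C(J)=\mathcal C(\hat J)_K$. Together with $\mathrm{ev}$, the forms $\omega^{\mathfrak k}$ and $\omega^{\mathfrak l}$ define Chern–Weil maps
$$\mathrm{cw}:\Omega_K(F)\to\mathcal C(J),\qquad \alpha:(W_{(n)}(\mathfrak l)\otimes\Omega(F))_K\to\Omega(J)^{\mathcal G}.$$
Put $\kappa=\Im\circ\mathrm{cw}$.

### 1.2 Previous results

For $F=\mathrm{pt}$, Ferreiro Pérez [F1], building on Anderson and Pohjanpelto [AP], proved that $\alpha$ is *injective* in cohomology. It follows that $\kappa$ is injective on $I^{n+k}$ for $2\le k\le n$. The case $k=2$ gives his anomaly criterion: the local anomaly of a Dirac operator cancels exactly when its anomaly polynomial is zero. He also constructed an *injective* transgression
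$$\tau:H^2_{\mathcal G,\rm loc}(\Gamma)\to H^1_{\rm BRST}.$$

For metrics alone, [F1] reports an unpublished result of Anderson that $\alpha$ is bijective in cohomology. It also notes that it has no analogue of its jet bundle computation for equivariant cohomology. The sequels [F2, F3] treat global anomalies. In particular, [F3] determines the first local invariant cohomology of $\mathfrak{Met}M$ for the full orientation-preserving diffeomorphism group.

The BRST cohomology of gravity coupled to gauge fields was computed by Brandt, Dragon and Kreuzer [BDK], and with antifields by Barnich, Brandt and Henneaux [BBH]. These computations are made on $\mathbb R^n$, and [BBH, §2] leaves general manifolds and bundles as a further step. For Yang–Mills theory without diffeomorphisms, the role of spacetime cohomology is described in [DHTV]. We do not use antifields.

### 1.3 New results

**Theorem A.** *For every $k\ge2$,*
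$$\kappa:H_K^{n+k}(F)\longrightarrow H^k_{\mathcal G,\rm loc}(\Gamma)$$
*is an isomorphism. For $k=1$ it is surjective, and its kernel is the kernel of the characteristic map $H_K^{n+1}(F)\to H^{n+1}(E)$.*

In particular, $H^k_{\mathcal G,\rm loc}(\mathfrak{Met}M\times\mathcal A_P)$ equals $I^{n+k}$ for all $k\ge2$ and vanishes for $k=1$. Degree zero consists of the locally constant local functionals, which are computed in [F1].

**Theorem B.** *The map $\alpha$ is a quasi-isomorphism. Hence*
$$H^k_{\rm loc}(\Gamma)^{\mathcal G}\cong H^{n+k}\big((W_{(n)}(\mathfrak l)\otimes\Omega(F))_K\big)\qquad(k\ge2).$$
*The forgetful map $H^k_{\mathcal G,\rm loc}(\Gamma)\to H^k_{\rm loc}(\Gamma)^{\mathcal G}$ is bijective for $k\le n$ and injective for $k=n+1$. Both bounds are sharp.*

For the next theorem, fix a metric $g_0$ and put $Q=Q_{g_0}$. Let $\mathcal N=\Omega^{\bullet,0}(J)^{\mathcal G}$ be the complex of invariant horizontal forms. Let $\mathcal E=d\Im(\mathcal N^n)$, the space of Euler–Lagrange expressions of invariant Lagrangians.

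**Theorem C.** *Let $G$ be compact and let $F$ be a linear representation, possibly zero. For every $k\ge1$,*
$$H^k_{\rm BRST}\cong H^{n+k}\big((\Omega(Q)\otimes W_{(\lfloor n/2\rfloor)}(\mathfrak k))_K\big)\ \oplus\ \big(H^k(Q)\otimes\mathcal E\big).$$
*In particular,*
$$H^1_{\rm BRST}\cong I^{n+2}\ \oplus\ \ker\big(H^1(Q)\otimes I^{n+1}\to I^{n+3}\big)\ \oplus\ \big(H^1(Q)\otimes\mathcal E\big).\tag{1}$$
*The map in (1) is restriction to a fibre, $H^1(Q)\to H^1(K)=I^2$, followed by multiplication. The transgression $\tau$ is an isomorphism if and only if $H^1(Q)=0$. If $H^1(Q)\neq0$ and $n\ge2$, its cokernel is infinite-dimensional.*

The last theorem concerns gauge transformations alone, the other standard setting for Singer's question [Si].

**Theorem D.** *Let $F$ be a connected $G$-manifold with an invariant affine connection. Suppose that $E'=C(P)\times_M(P\times_GF)$ has a section, and let $\mathcal G'$ be the identity component of the gauge group. Then*
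$$H^k_{\mathcal G',\rm loc}(\Gamma(E'))\cong H_G^{n+k}(M\times F)\qquad(k\ge2),$$
*where $G$ acts trivially on $M$. For $k=1$ the left side is the image of $H_G^{n+1}(M\times F)\to H^{n+1}(E')$.*

To our knowledge these theorems are new, apart from the cases credited in §1.2. Theorems A and B in degree two give the following extension of the anomaly criterion of [F1]. As there, an anomaly *cancels* if the equivariant curvature of the determinant line bundle is zero in $H^2_{\mathcal G,\rm loc}(\Gamma)$.

**Corollary.** *Suppose the equivariant curvature is local. Then its class is $\kappa(a)$ for a unique $a\in H_K^{n+2}(F)$, and the following are equivalent:*

1. *the anomaly cancels;*
2. *$a=0$;*
3. *the first obstruction of [F1], the class of the ordinary curvature in $H^2_{\rm loc}(\Gamma)^{\mathcal G}$, vanishes.*

So adding a field with target $F$ cancels an anomaly polynomial exactly when that polynomial maps to zero in $H_K(F)$. Sufficiency is the familiar mechanism of gauged Wess–Zumino terms; see [FS]. The corollary shows that no other local counterterm, of any order, can do more.

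## 2. Equivariant integration by parts

The following lemma extends the invariant exactness argument of [AP] to operators that also have arguments in $\mathfrak G$.

Fix $m\ge1$. Consider $m$-linear differential operators $T_s(v_1,\dots,v_m)\in\Omega^p(M)$ whose coefficients are smooth functions of a finite jet of $s$. Each argument is of a prescribed type: it is either a section of $V$ or a tangent vector to $\Gamma$ at $s$. Let $\mathcal D^p$ be the space of these operators. Let $\mathcal I$ be the space of functionals $\int_MT$ with $T\in\mathcal D^n$.

**Lemma 1.** *The sequence*
$$0\to\mathcal D^0\xrightarrow{d}\cdots\xrightarrow{d}\mathcal D^n\xrightarrow{\int}\mathcal I\to0$$
*is exact, and so is its subsequence of $\mathcal G$-invariants. The same holds if symmetry or antisymmetry is imposed on arguments of the same type.*

*Proof.* The connection $A$ splits $V$ as $TM\oplus\mathrm{ad}P$. The splitting of $\mathfrak l$ into $\mathfrak k$ and the symmetric matrices identifies tangent vectors at $s$ with sections of
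$$\mathrm S^2T^*M\oplus(T^*M\otimes\mathrm{ad}P)\oplus(\phi^*TF)/K .$$
The Levi-Civita connection, $A$, and the invariant connection on $F$ give connections $\nabla^s$ on all these bundles. They depend equivariantly on a finite jet of $s$.

Suppose $T\in\mathcal D^p$ has order at most $j$ in $v_1$. Its symbol $\sigma(\xi)$ in that argument is homogeneous of degree $j$ in $\xi\in T^*M$. The coefficients of $\sigma$ have order zero in $v_1$ and arbitrary order in the other arguments. Conversely, contracting such a symbol with $(\nabla^s)^jv_1$ gives an operator $\mathrm{Op}(\sigma)$ with symbol $\sigma$. Both constructions are equivariant.

The symbol of order $j+1$ of $dT$ is $\xi\wedge\sigma$. The equivariant operator $h=\sum_i\iota_{\partial_i}\,\partial/\partial\xi_i$ satisfies
$$h(\xi\wedge\sigma)+\xi\wedge h\sigma=(n-p+j)\sigma .$$
Hence, if $dT=0$ and $n-p+j>0$, the operator
$$T-\frac{1}{n-p+j}\,d\,\mathrm{Op}(h\sigma)$$
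is closed and has order less than $j$ in $v_1$. If $j=0$, it is zero.

Iterating proves exactness for $p<n$. For $p=n$ it gives $T=T_0+dT'$, with $T_0$ of order zero in $v_1$. If $T$ is invariant, so are all the operators constructed.

Integration is injective on operators of order zero in $v_1$. Indeed, if $\int T_0=0$, then replacing $v_1$ by $fv_1$ for arbitrary $f\in C^\infty(M)$ shows that $T_0$ vanishes along every global field. Every finite jet is the jet of a global field, because $\Gamma\neq\emptyset$ and the fibre of $E$ is connected. Thus $T_0=0$.

This proves exactness at $\mathcal D^n$. It also shows that each element of $\mathcal I$ has a unique representative of order zero in $v_1$, which is therefore invariant when that element is. Finally, symmetrization and antisymmetrization commute with $d$, with $\int$ and with $\mathcal G$. ∎

**Proposition 2.** *Let $\mathcal C$ be either $\mathcal C(J)$ or $\Omega(J)^{\mathcal G}$. Let $\mathcal L$ be the corresponding complex of local equivariant or local invariant forms on $\Gamma$.*

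*(a) The map $\Im:H^{n+k}(\mathcal C)\to H^k(\mathcal L)$ is bijective for $k\ge2$ and surjective for $k=1$.*

*(b) For $\mathcal C=\mathcal C(J)$ and $k=1$, its kernel is the kernel of the map $H^{n+1}(\mathcal C)\to H^{n+1}(J)=H^{n+1}(E)$ given by setting $X=0$.*

*(c) The projection $\mathcal C\to\mathcal N$ is bijective on $H^p$ for $p<n$, and the following sequence is exact:*
$$0\to H^n(\mathcal C)\to H^n(\mathcal N)\xrightarrow{d\Im}\mathcal E\to0 .$$

*Proof.* Decompose $\mathcal C$ by horizontal degree $p$, contact degree $q$ and polynomial degree $r$. In the invariant case only $r=0$ occurs. The differential has components of tridegrees
$$(1,0,0),\quad(0,1,0),\quad(-1,0,1),\quad(0,-1,1).$$
The first is the horizontal differential $d_H$. The other three strictly increase $q+2r$.

Let $\mathcal C_+$ be the subcomplex where $q+2r>0$, so that $\mathcal C/\mathcal C_+=\mathcal N$. Let $\mathcal L_+$ be the part of $\mathcal L$ of positive degree.

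For fixed $(q,r)\neq(0,0)$, the $d_H$-complex is, up to sign, the invariant complex of Lemma 1 with $q$ antisymmetric and $r$ symmetric arguments. So $\Im:\mathcal C_+\to\mathcal L_+$ is surjective, and its kernel, filtered by $q+2r$, has acyclic graded pieces. The filtration is finite in each degree, so the kernel is acyclic. Therefore
$$H^j(\mathcal C_+)=0\ \ (j\le n),\qquad H^{n+1}(\mathcal C_+)=Z^1(\mathcal L),\qquad H^{n+k}(\mathcal C_+)=H^k(\mathcal L)\ \ (k\ge2).$$

Now use the long exact sequence of $0\to\mathcal C_+\to\mathcal C\to\mathcal N\to0$. The complex $\mathcal N$ vanishes above degree $n$, and the connecting map $H^n(\mathcal N)\to Z^1(\mathcal L)$ is $d\Im$. This gives (a) and (c).

For (b), let $c$ be a cocycle of degree $n+1$. Then $\Im c=\Im(c(0))$. By [F1, Part I, §4], $\Im$ identifies $H^{n+1}(J)$ with the first cohomology of $\Omega_{\rm loc}(\Gamma)$. So $\Im c=d\Lambda$ for a local functional $\Lambda$ exactly when $c(0)$ is exact on $J$. Any such $\Lambda$ is $\mathcal G$-invariant, because $\iota_Xd\Lambda=\iota_X\Im c=0$ and $\mathcal G$ is connected. ∎

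## 3. A normal form, and the proof of Theorem A

Let $\mathcal P$ be the space of infinite jets, along $\{0\}\times G$, of local principal bundle charts $u:\mathbb R^n\times G\to P$ that preserve the orientation of the base. Equivalently, it consists of the jets at $0$ of maps $\mathbb R^n\to P$ whose projection to $M$ is an orientation-preserving local diffeomorphism. Its finite levels form a tower of affine bundles
$$\cdots\to\mathcal P^2\to\mathcal P^1\to Q_L .$$
In particular, they are connected.

Let $\mathfrak a$ be the Lie algebra of formal $G$-invariant vector fields on $\mathbb R^n\times G$. We use the opposite of the vector field bracket, so that $\mathfrak l\subset\mathfrak a$ is a subalgebra. The space $\mathfrak a^*$ is the span of the Taylor coefficients. The Taylor expansion gives an $L$-invariant splitting $\mathfrak a=\mathfrak l\oplus\mathfrak m$.

For $X\in\mathfrak G$, define $\hat X:\mathcal P\to\mathfrak a$ by $\hat X(u)=j_0^\infty(u^*X)$. A tangent vector to $\mathcal P^j$ over $x\in M$ is the same thing as a $j$-jet at $x$ of a section of $V$. So the formula
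$$\iota_X\theta=\hat X$$
defines an $\mathfrak a$-valued one-form $\theta$ on $\mathcal P$ whose components are a coframe. This is the canonical form of formal geometry [BR]. It is $\mathcal G$-invariant and $L$-equivariant, and it satisfies
$$d\theta=-\tfrac12[\theta,\theta],\qquad\iota_\xi\theta=\xi\quad(\xi\in\mathfrak l).$$
The orbits of $\mathcal G$ on each $\mathcal P^j$ are open, so $\mathcal G$ acts transitively on it.

Let $\Sigma$ be the space of infinite jets at $0$ of fields on $\mathbb R^n\times G$ satisfying
$$g_{ij}(y)y^j=y^i,\qquad A_i(y)y^i=0.\tag{2}$$
These are the conditions for normal coordinates and radial gauge. They play the role of the covariant jet variables of [BDK, BBH].

**Lemma 3.** *There is an isomorphism $\hat J\cong\mathcal P\times\Sigma$ under which $\mathcal G$ acts on the first factor and $K$ acts diagonally. It has the following properties.*

*(a) As $K$-dgas,*
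$$\mathcal C(\hat J)=W(\mathfrak a)\otimes\Omega(\Sigma),\qquad\Omega(\hat J)^{\mathcal G}=\Lambda\mathfrak a^*\otimes\Omega(\Sigma).$$

*(b) The form $\omega^{\mathfrak l}$ is the $\mathfrak l$-component of $\theta$.*

*(c) The map $\mathrm{ev}$ factors through a $K$-equivariant deformation retraction $\Sigma\to F$.*

*Proof.* Given $(j_x^\infty s,q)$, use the exponential map of $g$ and parallel transport of $A$ along radial geodesics to construct a chart $u$ with initial frame $q$. By the Gauss lemma, $z=j^\infty_0(u^*s)$ satisfies (2).

Conversely, (2) implies that rays are geodesics and that the identity section is parallel along them. The conditions hold separately in each Taylor degree, so this statement can be checked on Taylor polynomials. Thus the inverse map sends $(u,z)$ to $u_*z$ together with the initial frame of $u$. In both directions, each finite jet depends smoothly on a finite jet. The assertions about the actions follow from naturality.

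(a) A polynomial differential operator $\mathfrak G\to\Omega(\hat J)$ is uniquely a finite sum of monomials in the components of $\theta$ and $\hat X$, with coefficients that are forms on $\Sigma$ depending on $u\in\mathcal P$. The generators $\theta$ and $\hat X$ are equivariant. By transitivity, the operator is equivariant exactly when its coefficients do not depend on $u$. Since
$$d_c\theta=-\tfrac12[\theta,\theta]-\hat X,$$
the components of $\theta$ and $d_c\theta$ are also free generators. They generate $W(\mathfrak a)$. Setting $X=0$ gives the second formula.

(b) In the chart $u$, the Christoffel symbols and $A$ vanish at the origin. So the value of $\omega^{\mathfrak l}$ on the vector induced by $X$ is the $\mathfrak l$-component of $\hat X$. Its value on vectors tangent to $\Sigma$ is zero, since $q$ depends only on $u$.

(c) Express $\phi$ in the orthonormal frame obtained by applying $(g_{ij})^{-1/2}$ to the coordinate frame. It becomes the jet of a map $\mathbb R^n\to F$. The conditions (2) are linear in $(g-\delta,A)$, where $\delta$ is the Euclidean metric. The required retraction is
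$$(g,A,\phi)\mapsto\big(\delta+t(g-\delta),\ tA,\ \phi(t\,\cdot)\big),\qquad0\le t\le1 .$$
It is smooth and $K$-equivariant at each finite jet level. ∎

We also need a standard contraction of the Weil algebra.

**Lemma 4.** *Let $\mathfrak b$ be $\mathfrak a$ or $\mathfrak l$, with its $K$-invariant splitting $\mathfrak b=\mathfrak k\oplus\mathfrak n$. For every $K$-dga $\mathcal W$, the connection $\theta^{\mathfrak k}$ induces a quasi-isomorphism*
$$(W(\mathfrak k)\otimes\mathcal W)_K\to(W(\mathfrak b)\otimes\mathcal W)_K .$$

*Proof.* The algebra $W(\mathfrak b)$ is free on the components of $\theta^{\mathfrak k},d\theta^{\mathfrak k},\theta^{\mathfrak n},d\theta^{\mathfrak n}$. Let $h$ be the odd derivation with $h(d\theta^{\mathfrak n})=\theta^{\mathfrak n}$ that kills the other generators and $\mathcal W$.

The derivation $h$ is $K$-equivariant. It anticommutes with each $\iota_\xi$, $\xi\in\mathfrak k$. This can be checked on generators: $\iota_\xi\theta^{\mathfrak n}=0$, the components of $\iota_\xi\theta^{\mathfrak k}$ are constants, and $\iota_\xi d\theta$ is linear in $\theta$. Hence $h$ preserves the basic subcomplex.

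The operator $dh+hd$ counts the factors $\theta^{\mathfrak n}$ and $d\theta^{\mathfrak n}$. Its eigenspaces with positive eigenvalue in the basic complex are therefore acyclic, and its kernel is $(W(\mathfrak k)\otimes\mathcal W)_K$. ∎

*Proof of Theorem A.* By Lemma 3, $\mathrm{cw}$ is the composite
$$(W(\mathfrak k)\otimes\Omega(F))_K\to(W(\mathfrak a)\otimes\Omega(F))_K\to(W(\mathfrak a)\otimes\Omega(\Sigma))_K=\mathcal C(J).$$
The first map is a quasi-isomorphism by Lemma 4. The second is one by Lemma 3(c), because the homotopy operator of an equivariant homotopy is equivariant and anticommutes with the contractions. Now apply Proposition 2(a) and (b). ∎

## 4. Proof of Theorem B

The space $\mathfrak m^*$ is spanned by
$$\theta^i,\qquad\theta^i_{j_1\dots j_r}\ (r\ge2),\qquad\theta^\mu_{j_1\dots j_r}\ (r\ge1).$$
Here $\mu$ labels a basis of $\mathfrak g$, and the lower indices are symmetric. Up to sign, the curvature of $\theta^{\mathfrak l}$ in $\Lambda\mathfrak a^*$ has components
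$$R^i_j=\sum_k\theta^k\theta^i_{jk},\qquad R^\mu=\sum_k\theta^k\theta^\mu_k .$$
Any product of $n+1$ of these vanishes. We therefore get a morphism $\beta:W_{(n)}(\mathfrak l)\to\Lambda\mathfrak a^*$.

The next lemma is due to Gelfand and Fuks for $\mathfrak g=0$. The general case is stated in [Kh, Theorem 2.1.9]. We recall the short proof.

**Lemma 5.** *The map $\beta$ is an isomorphism on $\mathfrak{gl}_n$-basic subalgebras.*

*Proof.* After removing the common factor $\Lambda\mathfrak g^*$, we must show that
$$(\mathrm S^{\le n}\mathfrak l^*)^{\mathfrak{gl}_n}\to(\Lambda\mathfrak m^*)^{\mathfrak{gl}_n}$$
is bijective.

By the first fundamental theorem of invariant theory, the target is spanned by monomials with all Latin indices contracted. Suppose a nonzero contraction has $a$ factors $\theta^i$ and $b$ other factors. Counting indices gives $a\ge b$, with equality only if the other factors are all of type $\theta^i_{jk}$ or $\theta^\mu_k$. Two factors $\theta^i$ cannot be contracted with the same factor, since they anticommute and the lower indices are symmetric. Hence $a\le b$. The contraction is therefore, up to sign,
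$$\operatorname{tr}(R^{\lambda_1})\cdots\operatorname{tr}(R^{\lambda_t})\,R^{\mu_1}\cdots R^{\mu_c},\qquad|\lambda|+c\le n,\tag{3}$$
where the traces are of powers of the matrix $(R^i_j)$. This proves surjectivity.

The corresponding polynomials span the source. It remains to show that the products (3), indexed by a partition $\lambda$ and a multiset $\{\mu_l\}$, are independent. Set $\theta^i_{jk}=0$ for $j\neq k$, and choose a permutation $\pi$ of $\{1,\dots,|\lambda|\}$ with cycle type $\lambda$. The monomial
$$\prod_{j\le|\lambda|}\theta^j\theta^{\pi(j)}_{jj}\ \prod_{l\le c}\theta^{|\lambda|+l}\theta^{\mu_l}_{|\lambda|+l}$$
occurs with positive coefficient in (3), and occurs in no other such product. ∎

**The map $\alpha$.** Put
$$\mathcal W_1=(W_{(n)}(\mathfrak l)\otimes\Omega(F))_G,\qquad\mathcal W_2=(\Lambda\mathfrak a^*\otimes\Omega(F))_G .$$

First let $\mathfrak{gl}_n$ operate on the first factors only. Its connection gives $\mathcal W_i=\Lambda\mathfrak{gl}_n^*\otimes(\mathcal W_i)_{\rm hor}$. Filtering by the degree in the second factor gives the Hochschild–Serre spectral sequence, with
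$$E_1=H(\mathfrak{gl}_n;(\mathcal W_i)_{\rm hor})=H(\mathfrak{gl}_n)\otimes(\mathcal W_i)_{\mathfrak{gl}_n\text{-basic}} .$$
The last equality holds because the coefficients are a direct sum of irreducible tensor representations, and the nontrivial ones have no cohomology. By Lemma 5, $\beta\otimes1:\mathcal W_1\to\mathcal W_2$ is an isomorphism on $E_1$. It is therefore a quasi-isomorphism.

Next let $SO(n)$ operate diagonally. Both algebras have a connection. By Cartan's theorem [GS, Chapters 4–5], their basic cohomology is computed by the Cartan complexes $(\mathrm S\,\mathfrak{so}_n^*\otimes\mathcal W_i)^{SO(n)}$. Filter these by polynomial degree and average over $SO(n)$. The first page is $(\mathrm S\,\mathfrak{so}_n^*\otimes H(\mathcal W_i))^{SO(n)}$. Hence the first map in
$$(W_{(n)}(\mathfrak l)\otimes\Omega(F))_K\to(\Lambda\mathfrak a^*\otimes\Omega(F))_K\to(\Lambda\mathfrak a^*\otimes\Omega(\Sigma))_K=\Omega(J)^{\mathcal G}$$
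is a quasi-isomorphism. So is the second, by Lemma 3(c). The composite is $\alpha$ by Lemma 3(b). Proposition 2(a) now gives the formula for $H^k_{\rm loc}(\Gamma)^{\mathcal G}$.

**The forgetful map.** Consider the commutative square
$$\begin{array}{ccc}(W(\mathfrak l)\otimes\Omega(F))_K&\longrightarrow&\mathcal C(J)\\ \downarrow&&\downarrow{\scriptstyle X=0}\\ (W_{(n)}(\mathfrak l)\otimes\Omega(F))_K&\overset{\alpha}{\longrightarrow}&\Omega(J)^{\mathcal G}.\end{array}$$
The top map is a quasi-isomorphism, by Lemma 4 for $\mathfrak l$ and because $\mathrm{cw}$ is one. The left map is bijective on cochains of degree at most $2n+1$. Hence the right map is bijective on $H^j$ for $j\le2n$ and injective for $j=2n+1$.

Proposition 2(a) gives the assertion for $k\ge2$, and also surjectivity for $k=1$. Injectivity for $k=1$ and bijectivity for $k=0$ hold by definition.

**Sharpness.** Take $F=\mathrm{pt}$. For trivial $G$, the Godbillon–Vey class is nonzero in $H^{2n+1}(W_{(n)}(\mathfrak{gl}_n),\mathfrak{so}_n)$, whereas $I^{2n+1}=0$. So surjectivity fails at $k=n+1$. For $G=U(1)$, the class $\kappa(c_1^{n+1})$ is nonzero by Theorem A, but $c_1^{n+1}$ is zero in $W_{(n)}(\mathfrak l)$. So injectivity fails at $k=n+2$. ∎

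## 5. Proof of Theorem C

Here $K$ is compact and $H_K(F)=I$. Choose a subspace $\mathcal E'\subset\mathcal N^n$ that $d\Im$ maps isomorphically onto $\mathcal E$. Let $\Theta$ be the horizontal part of the curvature of $\omega^{\mathfrak k}$. Since $\mathrm{cw}$ is a quasi-isomorphism, Proposition 2(c) gives an isomorphism
$$I^{\le n}\oplus\mathcal E'\xrightarrow{\ \cong\ }H(\mathcal N),\qquad(f,\lambda)\mapsto[f(\Theta)+\lambda].\tag{4}$$
For metrics alone this goes back to Gilkey [Gi].

**Step 1: descent.** Let $B^{p,k}$ be the space of alternating $k$-linear differential operators from $\mathfrak G$ to $\Omega^{p,0}(J)$. With $d_H$ and the Chevalley–Eilenberg differential $\delta$, these spaces form a bicomplex $B$.

By the non-invariant part of Lemma 1, for $k\ge1$ the row $B^{\bullet,k}$ resolves the local $k$-cochains. The row $k=0$ vanishes above degree $n$, and $B^{n,0}$ maps onto the local functionals. The long exact sequence for the subcomplex $B^{\bullet,\ge1}$ therefore gives
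$$H^k_{\rm BRST}\cong H^{n+k}(B)\qquad(k\ge1).\tag{5}$$

**Step 2: the first page.** Filter $B$ by horizontal degree. We regard local cochains as forms on a frame bundle, as in Losik's treatment of vector fields [Lo].

Pull back to $\hat J=\mathcal P\times\Sigma$. The horizontal forms are generated by the $\mathcal G$-invariant forms $\theta^1,\dots,\theta^n$, and jets of elements of $\mathfrak G$ are tangent vectors to $\mathcal P$. Thus $B^{p,k}$ is the space of $K$-invariant $k$-forms along $\mathcal P$, with values in $\Lambda^p(\mathbb R^n)^*$ and depending smoothly on a point of $\Sigma$. Under this identification, $\delta$ is the exterior derivative along $\mathcal P$.

Polar decomposition with respect to $g_0$ gives a $K$-equivariant map $\varrho:\mathcal P\to Q_L\to Q$. At each finite level it is a tower of equivariant affine bundles, and hence a $K$-homotopy equivalence. For a $k$-form $\eta$ on $Q$, write $\eta^\flat$ for the cochain $(\varrho^*\eta)(X_1,\dots,X_k)$.

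Choose a $K$-invariant metric on the compact manifold $Q$. The Hodge decomposition is equivariant and preserves smooth dependence on parameters. Since $K$ is connected, it acts trivially on $H(Q)$. We obtain an isomorphism of algebras
$$H(Q)\otimes\mathcal N\cong E_1(B),\qquad[\eta]\otimes\nu\mapsto[\eta^\flat\nu],\tag{6}$$
where $\eta$ is closed and $K$-invariant.

**Step 3: a model for $B$.** Let $\hat\Omega$ be the quotient of $\Omega(\hat J)$ by the differential ideal generated by the contact forms of $J$. It is the exterior algebra over $C^\infty(\hat J)$ on the $\theta^i$ and the components of $\theta^{\mathfrak k}$. Let $\hat B$ be the algebra of alternating multidifferential cochains of $\mathfrak G$ with values in $\hat\Omega$, with its total differential. It is a $K$-dga, the contractions acting on the values, and $\hat B_K=B$.

We define two morphisms of $K$-dgas into $\hat B$. Put $m=\lfloor n/2\rfloor$.

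* The $\mathcal G$-invariant connection $\theta^{\mathfrak k}$ has curvature $\Theta$, of horizontal degree two. It defines $w:W_{(m)}(\mathfrak k)\to\hat B$.
* Let $\epsilon:\Omega(Q)\to\hat B$ be the algebra homomorphism that equals $\varrho^*$ on functions and sends a one-form $\eta$ to $\varrho^*\eta+\eta^\flat$. It is $K$-equivariant. It commutes with the differentials and the contractions, as one checks on functions and exact one-forms, which generate $\Omega(Q)$.

Put $D=(\Omega(Q)\otimes W_{(m)}(\mathfrak k))_K$. We obtain a chain map
$$\Psi:D\oplus\big(\Omega(Q)^K\otimes\mathcal E'\big)\to B .$$
It is $\epsilon\cdot w$ on the first summand and $\eta\otimes\lambda\mapsto\eta^\flat\lambda$ on the second, where $\mathcal E'$ has degree $n$. The second formula is a chain map because $\delta\lambda=0$ and $\lambda$ has top horizontal degree.

Setting the connection generators to zero identifies $D$ with the truncated Cartan complex $(\Omega(Q)\otimes\mathrm S^{\le m}\mathfrak k^*)^K$. Filter it by twice the polynomial degree, and place the second summand in filtration $n$.

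A basic element of $\hat B$ contains no factor $\theta^{\mathfrak k}$, so we may compute $\Psi$ with these factors set to zero. Hence a Cartan element $\sum\eta_i\otimes f_i$ of polynomial degree $r$ maps to
$$\sum\eta_i^\flat f_i(\Theta)+(\text{terms of horizontal degree}>2r).$$
So $\Psi$ preserves the filtrations. By (6), it induces on first pages the map
$$H(Q)\otimes(I^{\le n}\oplus\mathcal E')\to H(Q)\otimes\mathcal N$$
given by the formula in (4).

On the source, $d_1=0$: the first summand lies in even filtration degrees, and the second lies in a single one. On the target, $d_1$ is a derivation. It vanishes on $H(Q)\otimes1$, which lies in the image of the source, and it equals $d_H$ on $1\otimes\mathcal N$. Thus $E_2(B)=H(Q)\otimes H(\mathcal N)$.

By (4), $\Psi$ is an isomorphism on second pages. The filtrations are finite, so $\Psi$ is a quasi-isomorphism. Together with (5), this proves the first formula of the theorem.

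**Step 4: ghost number one.** The full Cartan complex of $Q$ computes $H(M)$, which vanishes above degree $n$. Let $D'$ be its subcomplex of polynomial degree greater than $m$. Then $H^{n+1}(D)\cong H^{n+2}(D')$, and $E_1(D')=H(Q)\otimes I^{>n}$.

If $n$ is even, the only term of total degree $n+2$ is $I^{n+2}$. It consists of cocycles and lies in the lowest degree of $D'$, so it survives.

If $n$ is odd, the only term is $H^1(Q)\otimes I^{n+1}$. No differential enters it. The only differential leaving it is induced by $-\iota_\xi$ and is
$$[\eta]\otimes f\mapsto-\eta(\xi)f(\xi)\in I^{n+3}.$$
Since $I^{\rm odd}=0$, these two cases give (1).

**Step 5: the transgression.** Write a closed local equivariant two-form as $\omega_0+\mu$. Since $H^{n+2}(E)=0$, we have $\omega_0=d\rho$ with $\rho$ local. By definition, $\tau[\omega_0+\mu]$ is the class of $X\mapsto\iota_X\rho+\mu(X)$.

We recall from [F1] why $\tau$ is injective. If this cochain equals $\iota_Xd\Lambda$ with $\Lambda$ local, replace $\rho$ by $\rho-d\Lambda$. Then $\iota_X\rho=-\mu(X)$, so $\rho$ is invariant by Cartan's formula, and $d_c\rho=\omega_0+\mu$.

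By Theorem A, the source of $\tau$ is the finite-dimensional space $I^{n+2}$. The space $\mathcal E$ is nonzero, since it contains the differential of the volume. Comparing dimensions in (1) shows that $\tau$ is onto exactly when $H^1(Q)=0$.

For $n\ge2$, the functionals $\int\mathrm{scal}_g^{2j}\,\mathrm{vol}_g$ are nonzero and have distinct weights $n/2-2j$ under scaling of $g$. Their differentials, for $4j\neq n$, are therefore independent. So $\mathcal E$ is infinite-dimensional, which proves the last assertion. ∎

For example, a closed non-exact one-form $\eta$ on $M$ gives the consistent anomaly $X\mapsto\int_M\eta(X)\,\mathrm{vol}_g$. On a flat torus one sees directly that it is nontrivial for pure gravity: it is nonzero on some Killing field, whereas every coboundary vanishes on Killing fields.

## 6. Proof of Theorem D

Let $J'=J^\infty E'$ and $\hat J'=J'\times_MP$. Fix a metric on $M$. Gauge transformations preserve it, so the proofs of Lemma 1 and Proposition 2 apply unchanged with $V=\mathrm{ad}P$.

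The canonical connection $\mathbb A$ and the evaluation map $\hat J'\to M\times F$ define
$$\mathrm{cw}:\Omega_G(M\times F)\to\mathcal C(J').$$
It suffices to prove that this is a quasi-isomorphism.

Both complexes can be defined over any open set $U\subset M$. Functions on $M$ are gauge invariant, so partitions of unity give Mayer–Vietoris sequences for both. Since $M$ is compact, it is enough to treat an arbitrary open subset $U$ of a coordinate chart.

Let $\mathcal P'=J^\infty(P|_U)$. Let $\Sigma'$ be the space of jets at $0$ of pairs $(A,\phi)$ with $A_i(y)y^i=0$. Parallel transport along coordinate rays from the base point gives $\hat J'|_U\cong\mathcal P'\times\Sigma'$, as in Lemma 3.

A point $u\in\mathcal P'$ identifies the jet of an infinitesimal gauge transformation $X$ with an element $\hat X(u)\in\mathfrak g[[y]]$. Define $\theta$ by requiring that $\iota_X\theta=\hat X$ and that $\theta$ vanish on total derivatives. Its components, together with the $dx^i$, form a gauge invariant coframe of $\mathcal P'$. Its $\mathfrak g$-component is $\mathbb A$.

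The group $\mathcal G'$ is transitive on the fibres of each finite level of $\mathcal P'\to U$. As in Lemma 3(a), it follows that $\mathcal C(\hat J'|_U)$ is freely generated over $\Omega(U\times\Sigma')$ by the components of $\theta$ and $\hat X$. Since $d_c\theta=d\theta-\hat X$, and $d\theta$ does not involve $X$, the components of $\theta$ and $d_c\theta$ are also free generators.

The proof of Lemma 4 now applies to the $G$-invariant splitting of $\mathfrak g[[y]]$ into constants and series without constant term. Finally, $\Sigma'$ retracts equivariantly onto $F$, as in Lemma 3(c). Thus $\mathrm{cw}$ is a quasi-isomorphism over $U$, and hence over $M$. Proposition 2(a) and (b) complete the proof. ∎
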